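\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\bbZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\lc{\lesssim}
\def\gc{\gtrsim}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Endpoint restriction to complex curves]
{A short proof of the endpoint restriction estimate for complex curves of simple type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bak and Ham proved an endpoint Fourier restriction estimate for the complex curves $(z,z^2,\phi(z))$, with a constant depending only on the degree of the polynomial $\phi$. We give a short and elementary proof of their theorem. The Jacobian is estimated by averaging a positive polynomial over a simplex, and the endpoint is reached by selecting, at each point, the largest term of a dyadic decomposition. No multilinear interpolation is used. The same proof applies to the curves $(z,z^2,\dots,z^{d-1},\phi(z))$ in every dimension $d\ge3$.
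\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a curve $\gamma$ in $\bbR^d$, $d\ge 3$, the restriction problem asks when $f\mapsto \widehat f\circ\gamma$ maps $L^p(\bbR^d)$ into $L^q$ of the affine arclength measure $|\det(\gamma',\dots,\gamma^{(d)})|^{2/(d^2+d)}\,dt$. Drury \cite{D} showed that for $\gamma(t)=(t,t^2,\dots,t^d)$ it does so if
\begin{equation}\label{range}
\frac1p+\frac{2}{(d^2+d)\,q}=1,\qquad 1\le p<p_d:=\frac{d^2+d+2}{d^2+d}.
\end{equation}
The endpoint substitute is an estimate from the Lorentz space $L^{p_d,1}$ to $L^{p_d}$. It is due to Bak, Oberlin and Seeger, who proved it for nondegenerate curves in \cite{BOS1}, and uniformly for the polynomial curves $(t,\dots,t^{d-1},P(t))$ of a given degree in \cite{BOS3}.

\medskip
{\sl Complex curves.}
We study the complex version of the last result. Let $\phi$ be a polynomial with complex coefficients, and put
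\begin{equation}\label{curve}
\gamma(z)=(z,z^2,\dots,z^{d-1},\phi(z)),\qquad w(z)=|\phi^{(d)}(z)|^{4/(d^2+d)},\qquad z\in\bbC .
\end{equation}
We identify $\bbC^d$ with $\bbR^{2d}$, and we write $\mu$ for Lebesgue measure on $\bbC$.

\begin{theorem}\label{main}
Let $d\ge3$ and $N\ge0$. There is a constant $C(N)$ such that, for every polynomial $\phi$ of degree at most $N$,
\begin{equation}\label{endpoint}
\Big(\int_{\bbC}|\widehat f(\gamma(z))|^{p_d}\,w(z)\,d\mu(z)\Big)^{1/p_d}\le C(N)\,\|f\|_{L^{p_d,1}(\bbR^{2d})}.
\end{equation}
If $p$ and $q$ satisfy \eqref{range}, then also
\begin{equation}\label{strong}
\|\widehat f\circ\gamma\|_{L^q(w\,d\mu)}\le C_p(N)\,\|f\|_{L^p(\bbR^{2d})}.
\end{equation}
\end{theorem}

As usual, these inequalities are proved for integrable $f$ and extended by density. Since $w\equiv0$ when $d>N$, we may assume $d\le N$ and let the constants depend on $d$.

The case $d=3$, $p_3=7/6$, is the main theorem of Bak and Ham \cite[Theorem 1.6]{BH}. For $d\ge4$ they treated $\phi(z)=z^N$ (Theorem 1.5 there) and asked about general polynomials. Later de Dios Pont \cite{dD} proved the analogue of \eqref{strong} for all complex polynomial curves, building on Stovall's theorem \cite{St} for real ones; see also Meade \cite{M} for $d=3$. The theorems in \cite{dD,St} do not include the endpoint, and we know of no earlier proof of \eqref{endpoint} for general $\phi$ when $d\ge4$.

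\medskip
{\sl Comparison with earlier proofs.}
We keep the framework of \cite{BOS1,BOS3,BH}. A product of $d$ extension operators is written as an integral over Drury's offspring curves \cite{D}. This integral is split according to the size of a Vandermonde determinant, as in \cite{BL}, and the best constant in a truncated inequality is bounded by a smaller power of itself. Estimating all but one of the functions in $L^\infty$ comes from \cite{BOS1}. The use of lower bounds involving the maximum of the torsion, rather than a geometric mean, comes from \cite{BOS3,BH}.

The two long parts of the proof in \cite{BH} are replaced. First, the Jacobian bound is obtained there, for $d=3$, from a decomposition into nearest-root cells, gap annuli, dyadic annuli and sectors, followed by a case analysis of triangles. Here we only intersect sectors centered at the roots, and then use the equivalence of norms on a space of polynomials.

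Second, the endpoint is reached there through an interpolation theorem from \cite{BOS3} for multilinear operators on spaces of vector-valued sequences. That theorem develops Christ's multilinear trick \cite{Ch}, and its application needs the $r$-convexity of $L^{r,\infty}$, $r<1$. Here this step is the computation \eqref{sum}, which uses only H\"older's inequality. The general principle of summing dyadic pieces through the decay of their interactions is familiar; see \cite{Ch2} for level sets of a function and \cite{St} for scales of the torsion.

Besides basic real analysis we use the Hermite--Genocchi formula and B\'ezout's theorem, and, only to pass from \eqref{endpoint} to \eqref{strong}, the Marcinkiewicz theorem.

\medskip
{\sl Notation.}
The expression $x\cdot\xi$ is the real inner product of $\bbR^{2d}$, and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The Lebesgue measure of a set $X$ is $|X|$. Constants implied by $\lc$ and $\gc$ depend only on $d$ and $N$. We put $Q=(d^2+d+2)/2$, so that the conjugate exponent $Q'$ is $p_d$.

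\medskip
{\sl Organization of this paper.}
Section 2 collects the geometric facts. They are used in Section 3 to estimate a product of extension operators, and Theorem \ref{main} is deduced in Section 4.

\section{Lower bounds for the torsion and the Jacobian}

By a {\it quadrant} we mean a set $\{\zeta\in\bbC:\ |\Im(\omega\zeta)|<\Re(\omega\zeta)\}$, where $|\omega|=1$. A quadrant is convex, and its points satisfy
\begin{equation}\label{quad}
0<|\zeta|\le\sqrt2\,\Re(\omega\zeta).
\end{equation}

\begin{lemma}\label{cover}
Suppose $\deg\phi\le N$ and $\phi^{(d)}\not\equiv0$. Up to a null set, $\bbC$ is the union of at most $(4N)^N$ convex open sets, each of which is mapped by $\phi^{(d)}$ into a quadrant.
\end{lemma}

\begin{proof}
Write $\phi^{(d)}(z)=c\prod_{i=1}^n(z-a_i)$, $n\le N$. If $n=0$, take $\bbC$ itself. Otherwise, for each $i$ cut the plane into $4N$ open sectors of angle $\pi/(2N)$ with vertex $a_i$. Choose one sector for each $i$ and intersect them. On the resulting convex set the argument of $\phi^{(d)}$ stays in an open interval of length $n\pi/(2N)\le\pi/2$.
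\end{proof}

This is the only decomposition of the plane that we need.

\begin{defn}
A pair $(\Gamma,B)$ is admissible if $B\subset\bbC$ is convex and open, and
\[ \Gamma=(P_1,\dots,P_{d-1},\psi), \]
where $P_j$ is a monic polynomial of degree $j$, and $\psi$ is a polynomial of degree at most $N$ such that $\psi^{(d)}$ maps $B$ into a quadrant.
\end{defn}

For $h=(h_2,\dots,h_d)\in\bbC^{d-1}$ put $h_1=0$ and
\[
\Gamma_h(z)=\frac1d\sum_{j=1}^d\Gamma(z+h_j),\qquad B_h=\bigcap_{j=1}^d(B-h_j),\qquad v(h)=\prod_{1\le i<j\le d}|h_j-h_i| .
\]
Note that $B_h\subset B$. The last component of the offspring curve $\Gamma_h$ is denoted by $\psi_h$.

\begin{lemma}\label{geom}
If $(\Gamma,B)$ is admissible, then so is $(\Gamma_h,B_h)$, and for $z\in B_h$ we have
\begin{align}
|\psi_h^{(d)}(z)|&\gc|\psi^{(d)}(z)|,\label{tor}\\
|\det(\Gamma'(z+h_1),\dots,\Gamma'(z+h_d))|&\gc v(h)\,|\psi^{(d)}(z)|.\label{jac}
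\end{align}
\end{lemma}

\begin{proof}
Let $z_j=z+h_j\in B$, so that $z_1=z$. The number $\psi_h^{(d)}(z)$ is the mean of the numbers $\psi^{(d)}(z_j)$. Hence it lies in the same quadrant as they do, and \eqref{quad} gives \eqref{tor}. A mean of monic polynomials of degree $j$ is again one, so $(\Gamma_h,B_h)$ is admissible.

Let $\sigma$ be normalized Lebesgue measure on the simplex $S=\{t\in[0,1]^d:\ \sum t_j=1\}$. The Hermite--Genocchi formula, with the divided difference written as a ratio of determinants (see \cite[Section 9]{dB}), states that for every polynomial $P$,
\[
\det\big(1,z_j,\dots,z_j^{d-2},P(z_j)\big)_{j=1}^d
=\frac{\prod_{i<j}(z_j-z_i)}{(d-1)!}\int_S P^{(d-1)}\Big(\sum_j t_jz_j\Big)\,d\sigma(t).
\]
(This is a polynomial identity, so it holds for complex as well as real nodes.) In the determinant in \eqref{jac}, row operations replace each $P_k'(z_j)$ by $kz_j^{k-1}$. Taking $P=\psi'$, we find that the left side of \eqref{jac} equals
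\[ v(h)\,\Big|\int_S\psi^{(d)}\Big(\sum_jt_jz_j\Big)\,d\sigma(t)\Big| . \]
With $\omega$ as in \eqref{quad}, let $L(t)=\Re\big(\omega\,\psi^{(d)}(\sum_j t_jz_j)\big)$. This is a polynomial of degree at most $N$, and it is positive on $S$ because $B$ is convex. The $L^1(\sigma)$ norm and the supremum norm are equivalent on the finite-dimensional space of polynomial functions on $S$ of degree at most $N$. Therefore
\[ \int_S L\,d\sigma\gc L(1,0,\dots,0)\gc|\psi^{(d)}(z_1)|, \]
and \eqref{jac} follows.
\end{proof}

{\sl Sublevel sets of $v$.}
The next lemma is known (see \cite{DM} for the real case and \cite{BH} for the complex case). We include a direct proof.

\begin{lemma}\label{sub}
For each $d\ge2$ there is $c_d<\infty$ such that
\begin{equation}\label{small}
|\{h\in\bbC^{d-1}:\ v(h)\le u\}|=c_d\,u^{4/d},\qquad u>0 .
\end{equation}
Consequently, if $d\ge3$, then
\begin{equation}\label{large}
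\int_{\{v>u\}}v(h)^{-2}\,dh\lc u^{4/d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=v_d$. By homogeneity \eqref{small} holds with $c_d=|\{v_d\le1\}|$, and $c_2=\pi$. We show by induction that $c_d<\infty$ for $d\ge 3$.

Deleting one of the points $h_1,\dots,h_d$ leaves a Vandermonde product of $d-1$ points. These $d$ products multiply to $v_d^{d-2}$, so one of them is at most $1$ if $v_d\le1$. Permuting the points, and then translating the first one to $0$, preserves both $v_d$ and the measure $dh$. Thus, at the cost of a factor $d$, we may assume that $v_{d-1}(h')\le1$, where $h'=(h_2,\dots,h_{d-1})$. Since $v_d(h)=v_{d-1}(h')\prod_{j<d}|h_d-h_j|$, the condition $v_d\le1$ confines $h_d$ to $d-1$ disks of radius $v_{d-1}(h')^{-1/(d-1)}$. Using \eqref{small} for $d-1$, we get
\[
c_d\le \pi d(d-1)\int_{\{v_{d-1}\le1\}}v_{d-1}(h')^{-2/(d-1)}\,dh'=2\pi d(d-1)\,c_{d-1}.
\]
Finally, the integral in \eqref{large} equals $\frac4d\,c_d\int_u^\infty s^{4/d-3}\,ds$.
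\end{proof}

\section{An estimate for products of extension operators}

To an admissible pair $(\Gamma,B)$ we attach an operator and a measure on $B$:
\[
Eg(x)=\int_Be^{ix\cdot\Gamma(z)}g(z)\,d\mu(z),\qquad d\nu=|\psi^{(d)}|^{-2}\,d\mu .
\]
Thus the whole weight is placed in the measure. We write $E_h$ and $\nu_h$ for the operator and the measure attached to $(\Gamma_h,B_h)$.

Fix $R\ge1$. Let $\cC_R$ be the class of admissible pairs with $|B|\le R$ and $|\psi^{(d)}|\le R$ on $B$. If $(\Gamma,B)$ is in $\cC_R$, then so is every $(\Gamma_h,B_h)$. Let $A_R$ be the least constant such that
\begin{equation}\label{AR}
\int_X|Eg(x)|\,dx\le A_R\,|X|^{1/Q'}\,\|g\|_{L^Q(\nu)}
\end{equation}
for all pairs in $\cC_R$, all $g\in L^Q(\nu)$, and all measurable $X\subset\bbR^{2d}$ with $|X|\le R$. H\"older's inequality gives
\begin{equation}\label{trivial}
\|Eg\|_\infty\le\|g\|_{L^1(B,\,\mu)}\le R^{1/Q'+2/Q}\,\|g\|_{L^Q(\nu)},
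\end{equation}
so $A_R$ is finite; clearly it is positive. Our aim is to bound it independently of $R$.

\begin{lemma}\label{product}
Let $(\Gamma,B)\in\cC_R$, $|X|\le R$ and $a,b>0$. Suppose that $g\in L^Q(\nu)$ satisfies $|g|\ge a$ wherever $g\ne0$, and that $\tilde g$ is a measurable function on $B$ with $|\tilde g|\le b$. Then, with $\theta=(d-2)/(d+2)$,
\[
\int_X|Eg|\,|E\tilde g|^{d-1}\,dx\lc A_R^{\theta}\,\Big(\frac ba\Big)^{d-1}|X|^{1-d/Q}\,\|g\|_{L^Q(\nu)}^d .
\]
\end{lemma}

\begin{proof}
Replacing $g$ by $g/a$ and $\tilde g$ by $\tilde g/b$, we may assume $a=b=1$. Put $m=\int|g|^Q\,d\nu$. Then $\int|g|^2\,d\nu\le m$. We may also assume $m>0$ and $|X|>0$.

For $z\in B_h$ let $G_h(z)=g(z)\prod_{j=2}^d\tilde g(z+h_j)$, so that $|G_h|\le|g|$. Let $\Phi(z,h)=\sum_{j=1}^d\Gamma(z+h_j)$. By Fubini's theorem,
\begin{equation}\label{expand}
Eg(x)\,(E\tilde g(x))^{d-1}=\int_{\bbC^{d-1}}\int_{B_h}e^{ix\cdot\Phi(z,h)}G_h(z)\,d\mu(z)\,dh .
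\end{equation}
Given $u>0$, write this as $U(x)+V(x)$, where $U$ is the part with $v(h)\le u$ and $V$ is the part with $v(h)>u$.

\medskip
{\sl The estimate for $U$.}
The inner integral in \eqref{expand} is the value of $E_hG_h$ at the dilate of $x$ by the factor $d$. The corresponding dilate $X^*$ of $X$ can be divided into $d^{2d}$ sets of measure $|X|$. Applying \eqref{AR} to each of them, and then \eqref{tor}, we see that the $L^1(X)$ norm of the inner integral is
\[
d^{-2d}\int_{X^*}|E_hG_h|\le A_R\,|X|^{1/Q'}\|G_h\|_{L^Q(\nu_h)}\lc A_R\,|X|^{1/Q'}m^{1/Q}.
\]
Integrating in $h$ and using \eqref{small}, we obtain
\begin{equation}\label{U}
\int_X|U|\lc A_R\,u^{4/d}\,|X|^{1/Q'}m^{1/Q}.
\end{equation}

{\sl The estimate for $V$.}
Let $\Omega$ be the open set $\{(z,h):\ z\in B_h,\ v(h)>u\}$. The real Jacobian $J$ of the holomorphic map $\Phi$ is the squared modulus of its complex Jacobian, which is the determinant in \eqref{jac}. So on $\Omega$ we have
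\[ J(z,h)\gc v(h)^2\,|\psi^{(d)}(z)|^2>0. \]
In particular, every solution of $\Phi(z,h)=\xi$ in $\Omega$ is isolated. By B\'ezout's theorem, the number of isolated solutions of $d$ polynomial equations in $\bbC^d$ is at most the product of the degrees, which here is at most $(d-1)!\,N$. A change of variables gives
\[
V(x)=\int_{\bbR^{2d}} e^{ix\cdot\xi}\sum_{(z,h)\in\Omega\cap\Phi^{-1}(\xi)}\frac{G_h(z)}{J(z,h)}\ d\xi .
\]
Apply Plancherel's theorem, use the Cauchy--Schwarz inequality in the sum, and return to the variables $(z,h)$. In view of \eqref{large}, the result is
\begin{equation}\label{V}
\|V\|_2^2\lc\int_\Omega\frac{|G_h(z)|^2}{J(z,h)}\,d\mu(z)\,dh
\lc\int|g|^2\,d\nu\int_{\{v>u\}}\frac{dh}{v(h)^{2}}\lc m\,u^{4/d-2}.
\end{equation}

{\sl The choice of $u$.}
Put $\rho=m/|X|$. Since $\int_X|V|\le|X|^{1/2}\|V\|_2$, the estimates \eqref{U} and \eqref{V} give
\[
\frac1{|X|}\int_X|Eg|\,|E\tilde g|^{d-1}\lc A_R\,u^{4/d}\rho^{1/Q}+u^{-(d-2)/d}\rho^{1/2}.
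\]
Choose $u$ so that the two terms are equal. Their common value is then their geometric mean with weights $\theta$ and $1-\theta$. The powers of $u$ cancel in this mean, and it equals $A_R^\theta\,\rho^{d/Q}$, because
\[ \frac\theta Q+\frac{1-\theta}2=\frac{d-2+2Q}{(d+2)\,Q}=\frac dQ. \qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}

{\sl A uniform bound for $A_R$.}
Let $(\Gamma,B)\in\cC_R$, $|X|\le R$ and $g\in L^Q(\nu)$. Write $\|\cdot\|$ for the norm of $L^Q(\nu)$, and put
\[ g_k=g\,\chi_{\{2^k\le|g|<2^{k+1}\}},\qquad k\in\bbZ . \]
By \eqref{trivial} and approximation, we may assume that only finitely many $g_k$ are nonzero.

Let $Y\subset X$ be measurable and let $l\le k$. H\"older's inequality and Lemma \ref{product}, with $a=2^k$ and $b=2^{l+1}$, yield
\begin{align*}
\int_Y\min(|Eg_k|,|Eg_l|)&\le|Y|^{1-1/d}\Big(\int_Y|Eg_k|\,|Eg_l|^{d-1}\Big)^{1/d}\\
&\lc A_R^{\theta/d}\,2^{-(k-l)(d-1)/d}\,|Y|^{1/Q'}\|g_k\| .
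\end{align*}
The left side is symmetric in $k$ and $l$. Hence, for all $k$ and $l$,
\begin{equation}\label{min}
\int_Y\min(|Eg_k|,|Eg_l|)\lc A_R^{\theta/d}\,2^{-|k-l|/2}\,|Y|^{1/Q'}\big(\|g_k\|+\|g_l\|\big).
\end{equation}

Now partition $X$ into measurable sets $X_k$ such that $|Eg_k|=\max_l|Eg_l|$ on $X_k$. On $X_k$ we have $|Eg_l|=\min(|Eg_k|,|Eg_l|)$ for every $l$. So \eqref{min}, with $Y=X_k$ and $l=k+n$, gives
\begin{equation}\label{sum}
\begin{aligned}
\int_X|Eg|&\le\sum_{k,\,l}\int_{X_k}|Eg_l|\\
&\lc A_R^{\theta/d}\sum_{n\in\bbZ}2^{-|n|/2}\sum_k|X_k|^{1/Q'}\big(\|g_k\|+\|g_{k+n}\|\big)\\
&\lc A_R^{\theta/d}\,|X|^{1/Q'}\|g\| .
\end{aligned}
\end{equation}
The last step is H\"older's inequality in $k$, since $\sum_k|X_k|=|X|$ and $\sum_k\|g_k\|^Q=\|g\|^Q$.

Comparing \eqref{sum} with \eqref{AR}, we get $A_R\lc A_R^{\theta/d}$. As $A_R<\infty$ and $\theta/d<1$, it follows that
\begin{equation}\label{bound}
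A_R\lc1,\qquad\text{uniformly in }R\ge1 .
\end{equation}

{\sl The endpoint estimate.}
Let $\gamma$ and $w$ be as in \eqref{curve}. We may assume $\phi^{(d)}\not\equiv0$. Let $B$ be the intersection of one of the sets in Lemma \ref{cover} with an open disk centered at $0$. Then $(\gamma,B)\in\cC_R$ for all large $R$. By \eqref{bound}, the inequality \eqref{AR} holds for this pair with a uniform constant and for every $X$ of finite measure. Thus the decreasing rearrangement of $Eg$ satisfies
\[ (Eg)^*(t)\lc t^{-1/Q}\,\|g\|_{L^Q(\nu)},\qquad t>0 . \]
Take $g=Fw$, where $F$ has norm $1$ in $L^Q(B,\,w\,d\mu)$. Since $w^{Q-1}=|\phi^{(d)}|^2$, we have $\|g\|_{L^Q(\nu)}=1$. Hence, for integrable $f$,
\[
\Big|\int_B\widehat f(\gamma(z))\,F(z)\,w(z)\,d\mu(z)\Big|=\Big|\int_{\bbR^{2d}} f(x)\,Eg(-x)\,dx\Big|
\lc\int_0^\infty f^*(t)\,t^{-1/Q}\,dt .
\]
The last integral is $\|f\|_{L^{p_d,1}}$. Take the supremum over $F$, let the radius of the disk tend to infinity, and add the contributions of the at most $(4N)^N$ sets in Lemma \ref{cover}. This proves \eqref{endpoint}.

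\medskip
{\sl The remaining exponents.}
The operator $f\mapsto\widehat f\circ\gamma$ maps $L^1$ to $L^\infty(w\,d\mu)$ with norm at most $1$, which is \eqref{strong} for $p=1$. By this, \eqref{endpoint} and the Marcinkiewicz theorem for Lorentz spaces \cite[Chapter V, Theorem 3.15]{SW}, it maps $L^p$ to $L^{q,p}(w\,d\mu)$, with a bound independent of the coefficients of $\phi$, whenever
\[ \frac1p=1-\frac sQ,\qquad \frac1q=\frac s{Q'},\qquad 0<s<1 . \]
These are exactly the pairs in \eqref{range} with $p>1$. For them $p<p_d<q$, so $L^{q,p}\subset L^q$, and \eqref{strong} follows. \qed

\end{document}
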